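\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}{\alpha_s^\vee}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}
\title{\bf Twin buildings with valuation, $\R$-buildings and masures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Struyve and Van Maldeghem showed that a point of a two-dimensional $\R$-building defines a valuation on the polygon at infinity. We extend this to masures of any dimension and any Coxeter type, and we prove the converse in two cases: for all valuations when the Weyl group is finite, and for all dense valuations when it is 2-spherical. The first case contains their conjecture on generalized $n$-gons. Among Kac--Moody types, both conditions on the Weyl group are also necessary.
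\end{abstract}

\section{Introduction}
Since the work of Bruhat and Tits \cite{BT,T86}, affine buildings have been studied through their buildings at infinity, with a valuation of the root groups recording the lost metric information. When there are no root groups, one needs a valuation of the geometry itself. Struyve and Van Maldeghem \cite{SV1} proved that each point of a two-dimensional $\R$-building gives such a valuation on the generalized $n$-gon at infinity, with weights $|\sin(i\pi/n)|$. In \cite{SV2} they proved the converse for $n=3,4$ and for discrete valuations with $n=6$, and conjectured it for all $n$.

For infinite Weyl groups, affine buildings are replaced by the \emph{masures} of Gaussent and Rousseau \cite{GR,Rou}, which have a twin building at infinity. Masures are usually built from Kac--Moody groups \cite{Rou2,H2}. Rousseau \cite[4.12]{Rou} pointed to the lack of a construction from abstract valued data at infinity as a main obstacle to their classification.

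In this paper we define valuations on twin buildings of arbitrary type. We show that every pointed masure gives one and can be read off from it. We then construct a masure from any valuation of finite type, and from any dense valuation of 2-spherical type. Finally, a twisting construction gives valuations which come from no masure, and shows that neither restriction on the type can be relaxed. We leave open the case of non-dense valuations on thick twin buildings of infinite 2-spherical type.

Several ingredients have a history. Using valuations as the points of the space goes back to \cite{BT}, and for polygons to \cite{SV2}. Our function $g$ is a vector-valued Gromov product, compare \cite{Bey}. Folding apartments, and following the image of a ray, are standard tools for masures \cite{GR,Rou,H1}. Inequality (\ref{three}) below is a tropical form of a determinantal identity \cite{FZ}. The two main new steps are a maximum principle based on this inequality (Proposition~\ref{polygon}) and a generation property of valued root groups (Lemma~\ref{moufang}).

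\section{Preliminaries and Main Results}
\subsection{Masures}
Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. It is \emph{2-spherical} if all $m_{st}$ are finite. We fix a finite-dimensional real vector space $V$ and linearly independent families $(\alpha_s)$ in $V^*$ and $(\av)$ in $V$, with $\alpha_s(\av)=2$. For $s\ne t$, the numbers $\alpha_s(\alpha_t^\vee)$ and $\alpha_t(\av)$ are non-positive, and equal if $m_{st}$ is $2$ or odd. Their product is $4\cos^2(\pi/m_{st})$, or at least $4$ if $m_{st}=\infty$. Then $W$ acts by $sv=v-\alpha_s(v)\av$. Examples are the finite reflection groups with unit roots, and the root data of split Kac--Moody groups with independent roots and coroots. We call the latter \emph{Kac--Moody types}.

Write $v\ge0$ if $v$ is a non-negative combination of the $\av$, and fix a linear form $\hgt$ with $\hgt(\av)=1$ for all $s$. Put $C=\{v:\alpha_s(v)>0\text{ for all }s\}$. Recall that $w\lambda\le\lambda$ for $\lambda\in\overline C$ and $w\in W$. The \emph{vector faces} are the relatively open faces of the cones $\pm w\overline C$, and those with finite stabilizer are \emph{spherical}. A \emph{sector} is a translate of some $\pm wC$. As for $\R$-buildings, every translate of the kernel of a root $w\alpha_s$ is a \emph{wall}, and bounds two closed \emph{half-apartments}.

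A point $x$ and vector faces $F,F'$ define a \emph{chimney germ}, called \emph{splayed} if $F'$ is spherical. A set contains this germ if it contains $\Omega+\xi+F'$ for some neighbourhood $\Omega$ of $x$ in $x+F$ and some $\xi\in F'$.

We use Rousseau's definition in the form given by H\'ebert \cite{H1}. A \emph{masure} is a set $X$ with a family of injections $V\to X$, closed under composition with $W\ltimes V$, whose images (the \emph{apartments}) cover $X$ and satisfy the following.
\begin{itemize}
\item[(M1)] For two such injections $f,f'$, the set $f^{-1}(f'(V))$ is a finite intersection of half-apartments, on which $f'^{-1}f$ agrees with an element of $W\ltimes V$.
\item[(M2)] Two chimney germs, one of which is splayed, lie in a common apartment.
\end{itemize}
We need two known facts (\cite[\S\S2--4]{Rou}, see also \cite[\S2]{CMR}).
\begin{itemize}
\item[(I1)] The germs at infinity of the positive and negative sectors are the chambers of a twin building $X_\infty$. Its twin apartments correspond bijectively to the apartments of $X$.
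\item[(I2)] Let $P,Q$ be opposite $s$-panels of $X_\infty$. The apartments meeting both at infinity have as union a product $T\times\ker\alpha_s$, where $T$ is an $\R$-tree and the splitting extends $V=\R\av\oplus\ker\alpha_s$. The chambers of $P$ are ends of $T$, and these apartments correspond to the lines joining two of them.
\end{itemize}
For finite $W$, the twin building $X_\infty$ consists of two copies of the usual building at infinity.

Fix $o\in X$. For each chamber $c$ of $X_\infty$, the retraction centred at $c$ gives a map $b_c:X\to V$. We normalize it as follows: $b_c(o)=0$, and if $c$ has sign $\pm$, then $\mp b_c$ is a chart on each apartment containing $c$, with $b_c$ sending the sectors of direction $c$ to translates of $-C$.

\subsection{Twin buildings}
We refer to \cite{AB} for twin buildings $\Delta=\Delta_+\sqcup\Delta_-$. They need not be thick. Two opposite chambers lie in a unique twin apartment, and a chamber has only finitely many opposites in a given twin apartment. If $R,R'$ are opposite spherical residues, then intersecting with $R$ is a bijection from the twin apartments meeting both to the apartments of $R$.

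Let $P,Q$ be opposite panels. For $p\in P$ we denote by $p^*$ the unique chamber of $Q$ not opposite $p$, and likewise for $q\in Q$. For distinct $p,p'\in P$, let $A_{pp'}$ be the twin apartment containing $p,p'$ and meeting $Q$. If $p'\ne p''$, then $A_{pp'}\cap A_{pp''}$ is a twin root containing $p$ and $p^*$.

Two walls of a twin apartment \emph{cross} if their reflections generate a finite group. Distinct crossing walls cut a common spherical residue of rank two, of either sign.

\subsection{Twin buildings with valuation}
Let $u$ be a symmetric function with values in $[0,\infty]$, defined on pairs of chambers in a common panel. Let $g$ be a symmetric function with values in $V$, defined on pairs of opposite chambers. We call $(u,g)$ a \emph{valuation} of $\Delta$ if the following hold.
\begin{itemize}
\item[(U1)] Each panel contains chambers $c,c'$ with $u(c,c')=0$.
\item[(U2)] $u(c,c')=\infty$ exactly when $c=c'$.
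\item[(U3)] $u(c,c'')\ge\min\{u(c,c'),u(c',c'')\}$ on each panel.
\item[(U4)] For a minimal gallery $(c_0,\dots,c_k)$ of type $(s_1,\dots,s_k)$, the vector
$$\sum_{i=1}^k u(c_{i-1},c_i)\,s_1\cdots s_{i-1}\alpha_{s_i}^\vee$$
depends only on $c_0$ and $c_k$.
\item[(U5)] If $P,Q$ are opposite $s$-panels, $q\neq q'$ lie in $Q$ and $p\in P\setminus\{q^*\}$, then
$$g(q^*,q')-u(q,q')\av=s\bigl(g(p,q)-u(p,q^*)\av\bigr).$$
\item[(U6)] $g\ge0$, and $g$ takes the value $0$.
\end{itemize}
The valuation is \emph{dense} if, for all distinct $p,p'$ in any panel $P$, the numbers $u(p,q)-u(p',q)$ with $q\in P\setminus\{p,p'\}$ are dense in $\R$. All panels are then infinite.

Consider a generalized $n$-gon with unit roots. Let $(v_j)$ be a $2n$-cycle, and $u_j$ the value of $u$ on its two chambers at $v_j$. Then (U4) reads $\sum_{j=1}^{2n}u_je^{\mathrm{i}j\pi/n}=0$. Taking imaginary parts, for all choices of $v_0$, shows that (U1)--(U4) are exactly the axioms of \cite{SV1} with weights $|\sin(j\pi/n)|$.

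Suppose that $y=(y_c)\in V^\Delta$ satisfies $y_c-y_{c'}\in\R\av$ whenever $c,c'$ are $s$-adjacent. Put
$$u_y(c,c')=u(c,c')+\tfrac12\alpha_s(y_c+y_{c'}),\qquad g_y(c,d)=g(c,d)+y_c+y_d.$$
Let $\cX=\cX(u,g)$ be the set of those $y$ for which $(u_y,g_y)$ is a valuation. For a twin apartment $A$, let $\cX_A$ be the set of $y\in\cX$ such that $g_y$ vanishes on $A$.

\subsection{Main Results}
\begin{Theorem}\label{MR1}
Let $X$ be a masure or an $\R$-building, and let $o\in X$. There is a unique valuation $(u,g)$ of $X_\infty$ such that
$$b_{c'}=sb_c-u(c,c')\av\qquad\text{and}\qquad b_c+b_d=-g(c,d)$$
on every apartment containing distinct $s$-adjacent chambers $c,c'$, respectively opposite chambers $c,d$. The map $x\mapsto(b_c(x))_c$ is a bijection from $X$ to $\cX(u,g)$ which takes the apartments to the sets $\cX_A$.
\end{Theorem}
For a two-dimensional $\R$-building, $u$ is $\sin(\pi/n)$ times the valuation of \cite{SV1}, by Corollary~3.2 there. So this contains the main result of \cite{SV1}. We call a valuation \emph{integrable} if it comes from a pointed masure in this way.

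\begin{Theorem}\label{MR2}
A valuation of a twin building is integrable if
\begin{itemize}
\item[\rm(a)] $W$ is finite, or
\item[\rm(b)] $(W,S)$ is 2-spherical and the valuation is dense.
\end{itemize}
\end{Theorem}

For finite $W$ the function $g$ is redundant.
\begin{cor}\label{spherical}
A function $u$ on a spherical building of any rank satisfies {\rm(U1)--(U4)} if and only if it comes from a pointed $\R$-building with this building at infinity. The pointed $\R$-building is unique up to isomorphism.
\end{cor}
The weights of a polygon with non-zero valuation are proportional to $|\sin(j\pi/n)|$ by \cite[Main Result 1]{SV2}. Hence the rank two case is the conjecture of \cite{SV2}.

\begin{Theorem}\label{MR3}
Fix a Kac--Moody type.
\begin{itemize}
\item[\rm(a)] All valuations of this type are integrable if and only if $W$ is finite.
\item[\rm(b)] All dense valuations of this type are integrable if and only if $(W,S)$ is 2-spherical.
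\end{itemize}
\end{Theorem}

\section{Moves and foldings}\label{tools}
Up to and including Lemma~\ref{ray} we assume only (U1)--(U5). For a twin apartment $A$, let $E(A)$ be the set of families $x=(x_c)_{c\in A}$ in $V$ such that
\begin{equation}\label{E}
x_{c'}=sx_c-u(c,c')\av,\qquad x_c+x_d=-g(c,d)
\end{equation}
for distinct $s$-adjacent $c,c'$ and opposite $c,d$. Axiom (U4) says that these equations give the same result along all minimal galleries with the same ends. Axiom (U5) says that they give the same value of $x_q+sx_{q^*}$ via $p$ as via $q'$. Hence each map $x\mapsto x_c$ is a bijection $E(A)\to V$. We use the maps $x\mapsto\mp x_c$, for $c\in A\cap\Delta_\pm$, as charts; they differ by elements of $W\ltimes V$. A \emph{ray towards} $c$ is given by $x_c(t)=x_c-t\lambda$, with $t\geq 0$ and $\lambda\in C$.

Replacing $(u,g)$ by $(u_y,g_y)$ amounts to replacing $x_c$ by $x_c-y_c$ in (\ref{E}). So it always preserves (U2), (U4) and (U5).

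For an $s$-panel $P$, glue rays indexed by $P$ along initial segments of lengths $u(p,p')$. This gives an $\R$-tree $T_P$ with a base point. Let $h_p$ be the Busemann function of the end $p$ which vanishes at the base point and decreases towards $p$. The distance from $z\in T_P$ to the line $(p,p')$ is
\begin{equation}\label{tree}
u(p,p')+\tfrac12\bigl(h_p(z)+h_{p'}(z)\bigr).
\end{equation}
By (\ref{E}), a point $x\in E(A_{pp'})$ corresponds to a pair $(z,\pi)\in(p,p')\times\ker\alpha_s$, through
\begin{equation}\label{coord}
x_c=\tfrac12h_c(z)\av+\pi\qquad(c=p,p').
\end{equation}
Points $x\in E(A_{pp'})$ and $x'\in E(A_{pp''})$, with $p'\ne p''$, are related by a \emph{move at $P$} if they have the same pair $(z,\pi)$. The move \emph{keeps} the chambers $c$ of the twin root $A_{pp'}\cap A_{pp''}$, and its \emph{wall} is the wall of this twin root. For these chambers $x_c=x'_c$, by (\ref{E}) and (U5).

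The points of $E(A_{pp'})$ which can be moved to $E(A_{pp''})$ form a half-apartment $D$, containing a sector of direction $c$ for each chamber $c$ that is kept. The move is \emph{strict} if $x$ is interior to $D$. The three twin roots identify $E(A_{pp'})$, $E(A_{pp''})$ and $E(A_{p'p''})$ in pairs, and the composite of the three identifications is the reflection in $\partial D$. This description does not involve $P$. So the move is also a move at any other panel on its wall.

Let $\gamma=(c_0,\dots,c_k)$ be a gallery with $c_0\in A$, and let $x\in E(A)$. A \emph{folding of $x$ along $\gamma$} is a sequence of points $x^i\in E(A_i)$, with $c_i\in A_i$, $A_0=A$ and $x^0=x$, of the following kind. If $c_i\in A_{i-1}$, nothing changes in step $i$. Otherwise step $i$ is a move at the panel of $c_{i-1}$ and $c_i$. Foldings exist, because each point of a line $(p,p')$ lies on $(p,c_i)$ or on $(p',c_i)$. If the final coordinate $x^k_{c_k}$ is the same for all foldings, we denote it by $F_\gamma(x)$.

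\begin{lemma}\label{ray}
Suppose that $F_\gamma$ is defined on all of $E(A)$, and put $e=c_k$.
\begin{itemize}
\item[\rm(i)] There is a finite arrangement of walls such that, on each closed cell, $F_\gamma(x)-x_c$ is constant for some $c\in A$ of the same sign as $e$. In particular $F_\gamma$ is continuous.
\item[\rm(ii)] Let $f\in A$ be opposite $e$. Then $F_\gamma(x)+x_f+g(e,f)$ is non-increasing along rays towards $f$, and vanishes on a sector of direction $f$. In particular it is $\ge0$.
\end{itemize}
\end{lemma}
\proof In each step, the next apartment can be chosen according to the side of one wall on which the point lies. This gives (i). By (i), the slopes of the function in (ii) along a ray towards $f$ have the form $w\lambda-\lambda\le0$. For $x$ in a suitable sector of direction $f$, all steps can keep $f$. The last apartment then contains $e$ and $f$, and the function vanishes by (\ref{E}). \qed

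\begin{lemma}\label{zero}
Let $(u,g)$ be a valuation, let $g(c,d)=0$, and let $A$ be the twin apartment containing $c$ and $d$.
\begin{itemize}
\item[\rm(i)] For opposite chambers $p,q$ in the $s$-panels of $c,d$, we have $g(p,q)=u(p,q^*)\av=u(p^*,q)\av$.
\item[\rm(ii)] On $A$, the function $g$ vanishes, and so does $u$ on distinct chambers.
\item[\rm(iii)] Every chamber $e$ has an opposite $f\in A$ with $g(e,f)=0$.
\end{itemize}
\end{lemma}
\proof By (U5), the vector $k(q)=g(p,q)-u(p,q^*)\av$ depends only on $q$, the vector $k(p)=g(p,q)-u(p^*,q)\av$ depends only on $p$, and $k(q^*)=sk(q)$. All these vectors are congruent to $g(c,d)=0$ modulo $\R\av$, so $k(q^*)=-k(q)$. By (U1) and (U3) they are values of $g$, hence $\ge0$. So they vanish, which is (i).

Applying (i) to the chambers of $A$ in the two panels, and repeating, gives (ii). For (iii) we use induction along a gallery starting in $A$. Suppose that $g(e,f)=0$ with $f\in A$, that $e'$ is $s$-adjacent to $e$, and that $f'$ is the $s$-neighbour of $f$ in $A$. Since $u(f,f')=0$, one of $u(e'^*,f)$ and $u(e'^*,f')$ is zero. Now apply (i). \qed

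Apply the lemma to $(u_y,g_y)$ with $y\in\cX$. We find that the sets $\cX_A$ cover $\cX$, and that $y\in\cX_A$ as soon as $g_y$ vanishes on one opposite pair of $A$. In that case $y|_A\in E(A)$, and for every chamber $e$,
\begin{equation}\label{max}
y_e=\max\{-y_f-g(e,f): f\in A\text{ opposite }e\},
\end{equation}
where the maximum is attained in the partial order of $V$. So the restriction map $\cX_A\to E(A)$ is injective.

\section{Proof of the first main result}
We use (I1), (I2), the fact that apartments intersect in closed convex sets with transition maps in $W\ltimes V$, and the fact that a chamber at infinity and the germ of a sector at its source lie in a common apartment. All of this also holds in $\R$-buildings \cite{Par,T86}.

Let $P$ be an $s$-panel. Choose an apartment through $o$ meeting $P$, and let $Q$ be the opposite panel in it. On the product in (I2), with lengths in $T$ measured by $\alpha_s$, the maps $b_p$ for $p\in P$ have the form (\ref{coord}), with $o$ giving the base point. Hence $b_{p'}=sb_p-u(p,p')\av$ on the apartment of $A_{pp'}$, where $u(p,p')$ is the distance in $T$ from the base point to $(p,p')$. This gives (U1)--(U3).

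Two apartments with a common chamber at infinity intersect. So the constant $b_{p'}-sb_p$ is the same on all apartments containing $p$ and $p'$. Likewise, the constant $b_q+sb_{q^*}$ is the same on all apartments containing $q$ and $q^*$. Define $g(c,d)$ as the constant $-b_c-b_d$ on the apartment of $c$ and $d$. Then (U5) follows. So does (U4), because two minimal galleries with the same ends lie in a common apartment.

The maps $b_c$ identify the apartment of $A$ with $E(A)$. By (I2), the apartments of $A_{pp'}$, $A_{pp''}$ and $A_{p'p''}$ share a wall. By (\ref{E}) and (\ref{tree}), this wall corresponds to the common point of the three lines in $T_P$. So points related by a move are equal in $X$, and $F_\gamma=b_e$ for every gallery $\gamma$ ending in $e$. Lemma~\ref{ray}(ii), applied at $o$ in an apartment containing $o$ and $f$, gives $g(e,f)\ge0$. As $g$ vanishes on the apartments through $o$, (U6) holds.

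Put $b(x)=(b_c(x))_c$. Taking $x$ as base point replaces $(u,g)$ by $(u_{b(x)},g_{b(x)})$, so $b(x)\in\cX$. By (\ref{max}), $b$ maps the apartment of $A$ bijectively onto $\cX_A$. It remains to show that $b(x)\in\cX_A$ forces $x$ to lie in this apartment.

Suppose not. Let $c,d\in A$ be opposite, and let $r$ be a ray from $x$ towards $c$. It enters the apartment of $A$ at a first time $t_0>0$. The function $b_c+b_d+g(c,d)$ vanishes at $x$, hence on all of $r$ by Lemma~\ref{ray}(ii). Take an apartment containing $d$ and $r([t_0-\varepsilon,t_0])$, for some $\varepsilon>0$. In it, $b_d(r(t_0-\varepsilon))=b_d(r(t_0))-\varepsilon\lambda$. So $r(t_0-\varepsilon)$ lies in the sector with source $r(t_0)$ and direction $d$. This sector lies in the apartment of $A$, contradicting the choice of $t_0$. \qed

\section{Proof of the second main result}
\subsection{A maximum principle for polygons}
Let $R,R'$ be opposite spherical residues of rank one or two. In this subsection all twin apartments meet $R$ and $R'$. An \emph{$R$-move} is a move whose wall cuts $R$. It leads again to a twin apartment meeting $R$ and $R'$.

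\begin{prop}\label{polygon}
Suppose that $x\in E(A)$ and $x'\in E(A')$ are joined by a chain of $R$-moves. Let $c\in A\cap A'$ have the same sign as $R$. Then they are joined by a chain of $R$-moves keeping $c$.
\end{prop}
\proof No wall cutting $R$ separates $c$ from $\proj_Rc$, which lies in $A\cap A'$. So we may assume $c\in R$. In rank one the statement is clear from the tree. Let $R$ be a generalized $n$-gon, $n\ge2$, viewed as a graph whose vertices are the panels.

The space $V$ is the direct sum of the plane spanned by the two coroots and the common kernel of the two roots. The second component plays no role, and after rescaling we may take the roots to be unit vectors in a Euclidean plane. For a vertex $v$ of $A\cap R$ and a chamber $e\in A$ on $v$, put $x(v)=\langle x_e,\omega\rangle$. Here $\omega\in\overline C$ is the unit vector fixed by the reflection of the type of $v$, so the choice of $e$ does not matter. Put
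$$\kappa=2\cos(\pi/n),\qquad\sigma_j=\frac{\sin(j\pi/n)}{\sin(\pi/n)},\qquad\text{so that }\sigma_{j-1}+\sigma_{j+1}=\kappa\sigma_j.$$
For neighbours $v_-,v_+$ of $v$, let $U_v(v_-,v_+)$ be $2\sin(\pi/n)$ times the value of $u$ on the two edges. On a path $(v_-,v,v_+)$ in $A\cap R$, equation (\ref{E}) becomes
\begin{equation}\label{rec}
x(v_-)+x(v_+)=\kappa x(v)-U_v(v_-,v_+).
\end{equation}
For a path $(v_0,\dots,v_n)$ with opposite ends, put $G(v_0,v_n)=\sum_{j=1}^{n-1}\sigma_jU_{v_j}(v_{j-1},v_{j+1})$; this is the function $\tau$ of \cite{SV2}. Summing (\ref{rec}) gives $x(v_0)+x(v_n)+G(v_0,v_n)=0$ in every apartment containing the path. Hence $G$ does not depend on the path. Put $G=\infty$ on non-opposite pairs.

\emph{Step 1: a three-term inequality.} Let $v,w$ be opposite. For a neighbour $w'$ of $w$, let $w'^*$ be the neighbour of $v$ closest to $w'$. By the definition of $G$, there is a real number $k(w')$ such that
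\begin{equation}\label{G}
G(v',w')=U_v(v',w'^*)+k(w')\quad\text{for all neighbours $v'$ of $v$.}
\end{equation}
Let $(v_-,v,v_+)$ and $(w_-,w,w_+)$ be paths. In the apartment through $v$, $w_-$ and $w_+$, equation (\ref{rec}) gives
$$G(w_+^*,w_-)+G(w_-^*,w_+)=\kappa G(v,w)+U_v(w_-^*,w_+^*)+U_w(w_-,w_+).$$
By (\ref{G}), this means $U_v(w_-^*,w_+^*)+k(w_-)+k(w_+)=\kappa G(v,w)+U_w(w_-,w_+)$. The four-point inequality in the tree of $v$ reads
$$U_v(v_-,v_+)+U_v(w_-^*,w_+^*)\ge\min_\pm\{U_v(v_\pm,w_-^*)+U_v(v_\mp,w_+^*)\}.$$
Adding $k(w_-)+k(w_+)$ yields
$$\kappa G(v,w)+U_v(v_-,v_+)+U_w(w_-,w_+)\ge\min_\pm\{G(v_\pm,w_-)+G(v_\mp,w_+)\}.$$
For any $x\in E(A)$ and $x'\in E(A')$, put $H_{x,x'}(v,w)=x(v)+x'(w)+G(v,w)$, where $v$ is a vertex of $A\cap R$ and $w$ one of $A'\cap R$. With (\ref{rec}) we obtain, for opposite $v,w$ and their neighbours in these apartments,
\begin{equation}\label{three}
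\kappa H_{x,x'}(v,w)\ge\min_\pm\{H_{x,x'}(v_\pm,w_-)+H_{x,x'}(v_\mp,w_+)\}.
\end{equation}

\emph{Step 2: if $H_{x,x'}\ge0$ and an $R$-move leads from $x'$ to $x''$, then $H:=H_{x,x''}\ge0$.} Let $(w_0,\dots,w_n)$ be the new half of the apartment of $x''$. We know that $H(\cdot,w)\ge0$ for $w$ in the other half, including $w_0$ and $w_n$.

Let $v$ be opposite $w_1$, and let $v^*$ be the neighbour of $w_0$ closest to $v$. The points $x'$ and $x''$ define the same point $z$ in the tree of $w_0$, and (\ref{coord}) extends both to a function $y$ on all neighbours $w'$ of $w_0$. By (\ref{tree}) and (\ref{G}), the number $x(v)+y(w')+G(v,w')$ is a constant plus $2\sin(\pi/n)$ times the distance from $z$ to the line $(v^*,w')$. This distance is zero for one of the two neighbours $w'$ in $A'$. So the constant is $\geq 0$, and $H(v,w_1)\ge0$.

Now let $m$ be the minimum of $H(v,w_j)/\sigma_j$ over all $v$ and $0<j<n$, and suppose $m<0$. Choose a minimizing pair with $j$ least. Then $j\ge2$, and (\ref{three}) gives
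$$\kappa m\sigma_j=\kappa H(v,w_j)>m\sigma_{j-1}+m\sigma_{j+1}=\kappa m\sigma_j,$$
which is absurd.

\emph{Step 3.} Clearly $H_{x,x}\ge0$. So $H_{x,x'}\ge0$ whenever $x$ and $x'$ are joined by $R$-moves. For a common vertex $w$, taking $v$ opposite $w$ in $A\cap R$ gives $x'(w)\ge x(w)$. By symmetry, $x$ and $x'$ agree on all common chambers in $R$.

Finally, fold $x$ along a minimal gallery $(c=c_0,\dots,c_n)$ of $A'\cap R$. By what we just proved, the coordinates obtained at $c_{i-1}$ and $c_i$ are those of $x'$, so they satisfy (\ref{E}). By (\ref{tree}), the point of the tree used in step $i$ lies on the line $(c_{i-1},c_i)$. So step $i$ can keep $c_{i-1}$, and hence $c$. The last apartment contains $c$ and $c_n$, so it is $A'$, and the last point is $x'$. \qed

\subsection{Extending the points of an apartment}
The following condition is trivially satisfied when $W$ is finite.
\begin{itemize}
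\item[(D)] Let $P$ be a panel and $c\in P$. Two points related by a strict move keeping $c$ are joined by a chain of moves which keep $c$ and whose walls cross the wall of $P$.
\end{itemize}

\begin{prop}\label{extend}
Suppose that $(W,S)$ is 2-spherical and that {\rm(D)} holds. Then every $x\in E(A)$ extends to an element of $\cX_A$, given by $x_e=F_\gamma(x)$ for any gallery $\gamma$ from $A$ to $e$.
\end{prop}
\proof We first show, by induction on the length of $\gamma=(c_0,c_1,\dots)$, that
\begin{itemize}
\item[$(*)$] $F_\gamma$ is defined on all apartments containing $c_0$, and is invariant under moves keeping $c_0$.
\end{itemize}
This is clear for length zero. Two choices for the first step of a folding differ by a move keeping $c_1$. So $F_\gamma$ is defined by induction, and it is continuous by Lemma~\ref{ray}. It therefore suffices to treat strict moves. By (D), it then suffices to treat a move from $x$ to $x'$ whose wall crosses that of the panel of $c_0$ and $c_1$.

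Choose a spherical residue $R$ of rank at most two, of the sign of $c_0$, cut by both walls. The given move is an $R$-move, and so are the first steps of the foldings of $x$ and $x'$, unless they are trivial. By Proposition~\ref{polygon}, the two resulting points are joined by moves keeping $c_1$. Induction gives $F_\gamma(x)=F_\gamma(x')$, which proves $(*)$.

Suppose next that a subgallery of $\gamma$ lies in a residue $R$ of rank at most two, and replace it by another gallery in $R$ with the same ends. The points reached at the end of the two subgalleries are joined by $R$-moves. By Proposition~\ref{polygon} and $(*)$, the value $F_\gamma(x)$ does not change. Buildings are simply 2-connected, that is, any two galleries with the same ends are related by such replacements. Prefixing a gallery inside $A$ changes nothing either. So $x_e:=F_\gamma(x)$ depends only on the last chamber $e$. This extension is invariant under all moves, since $\gamma$ may start in the twin root that is kept.

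Given a panel $P$, we can therefore assume that $A$ meets $P$. Then (\ref{coord}) holds for all $c\in P$, and (\ref{tree}) shows that $u_x$ is non-negative and satisfies (U1) and (U3) on $P$. Given opposite chambers $e,f$, we can assume $f\in A$, and Lemma~\ref{ray}(ii) gives $g_x(e,f)\ge0$. Finally $g_x$ vanishes on $A$ by (\ref{E}). \qed

\subsection{The masure axioms}
\begin{prop}\label{axioms}
Under the assumptions of Proposition~\ref{extend}, the valuation is integrable.
\end{prop}
\proof We show that $\cX$, with the apartments $\cX_A=E(A)$, is a masure.

\emph{Axiom} (M1). Suppose that $Y=\cX_A\cap\cX_{A'}$ is non-empty, and let $e,e'\in A'$ be opposite. Then $Y$ is the zero set in $E(A)$ of the non-negative function $y\mapsto\hgt g_y(e,e')$. By (\ref{max}), the functions $\hgt y_e$ and $\hgt y_{e'}$ are convex. So $Y$ is convex and both are affine on $Y$. By Lemma~\ref{ray}(i), $\hgt g_y(e,e')$ is affine on the cells of a finite arrangement of walls, so $Y$ is a union of closed faces of this arrangement. Being convex, it is a finite intersection of half-apartments.

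Take a relative interior point of $Y$, and choose $f\in A$ such that $g_y(e,f)$ vanishes there. The function $\hgt g_y(e,f)$ is affine and non-negative on $Y$, so it vanishes on $Y$. Thus $y_e=-y_f-g(e,f)$ on $Y$, which is the required transition map.

\emph{Axiom} (M2). Consider a splayed chimney germ in $E(A)$, given by $x,F,F'$. Choose $\xi\in F$ and $\eta\in F'$, and put $x^k=x+\xi/k+k\eta$. A half-apartment containing infinitely many $x^k$ contains the germ, since each root has constant sign on $F$ and on $F'$. By (M1), the same holds for apartments. Define $y^k$ in the same way for a second chimney germ in $E(B)$. It suffices to find a finite list of apartments such that, for each large $k$, one of them contains $x^k$ and $y^k$.

Let $\mathcal F$ be the finite set of chambers of $A$, of the sign of $F'$, whose closed vector chamber contains $\eta$. Let $\mathcal E$ be the finite set of chambers of $B$ opposite some member of $\mathcal F$. There is $\lambda\in\overline C$ with $-x^k_f=k\lambda+O(1)$ for all $f\in\mathcal F$. For any other $f\in A$ of that sign, $-x^k_f=kw\lambda+O(1)$ with $\hgt w\lambda<\hgt\lambda$. So for large $k$ and all $e\in\mathcal E$, the maximum (\ref{max}) for $x^k_e$ is attained in $\mathcal F$.

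Fix such a $k$, and write $x,y$ for $x^k,y^k$. Choose $f\in\mathcal F$ maximizing $\hgt(y_f-x_f)$. Then choose $e\in\mathcal E$ with $g_y(e,f)=0$, and $f'\in\mathcal F$ with $g_x(e,f')=0$. We get
$$g_x(e,f)+g_y(e,f')=(y_{f'}-x_{f'})-(y_f-x_f),$$
and the right-hand side has height $\le0$. Hence $g_x(e,f)=0$. So $x$ and $y$ lie in the apartment determined by $(e,f)\in\mathcal E\times\mathcal F$.

\emph{The building at infinity.} If $c\in A\cap A'$, then $\cX_A$ and $\cX_{A'}$ share a sector of direction $c$, by Lemma~\ref{ray}(ii) with $f=c$ and $e$ opposite $c$ in $A'$. So each chamber of $\Delta$ defines a chamber of $\cX_\infty$, and all of them arise in this way. Any two chambers lie in a common twin apartment, so this map preserves distances and codistances and is an isomorphism. For the base point $0\in\cX$ we have $b_c(y)=y_c$, and (\ref{E}) shows that the associated valuation is $(u,g)$. \qed

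This proves Main Result~\ref{MR2}(a).

\emph{Proof of Corollary~\ref{spherical}.} One direction is Main Result~\ref{MR1}. Conversely, let $u$ satisfy (U1)--(U4). Twin the building with a copy $\{d^-\}$ of itself, with types conjugated by the longest element $w_0$, and use $u$ on both halves. For opposite $c,d$, let $g(c,d^-)$ be the sum in (U4) for a gallery from $c$ to $d$. Then $g\ge0$, and (U1) and (U3) provide a gallery on which the sum vanishes. The equations (\ref{E}) now amount to those for the positive half together with $x_{d^-}=-w_0x_d$, so (U5) follows from (U4). This relation also holds in any $\R$-building, so $g$ is forced, and uniqueness follows from Main Result~\ref{MR1}.

The resulting masure satisfies the axioms (A1)--(A4) of an $\R$-building, as listed in \cite{SV1}. By Lemma~\ref{ray}(i) its distance function is $\max_c\|x_c-y_c\|$, so it is a metric. Suppose that three apartments meet pairwise in half-apartments. If the two half-apartments in the first one are not of opposite directions, they intersect. Otherwise the apartments have the form $A_{pp'},A_{pp''},A_{p'p''}$ and share a wall. By \cite{Par}, these two properties imply the remaining axiom (A5$'$). \qed

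\subsection{Dense valuations}
It remains to prove (D) for dense valuations of 2-spherical type. We use the following results.
\begin{itemize}
\item[(R1)] In a thick irreducible 2-spherical twin building of rank at least three, the irreducible residues of rank two are Moufang polygons (\cite[5.6]{T92}, \cite{Ron}). A Moufang $n$-gon has $n\in\{3,4,6,8\}$ \cite{TW}.
\item[(R2)] In a Moufang polygon with infinite panels, the chambers opposite a given chamber form a connected set \cite{AVM}. Equivalently, the two simple root groups generate a group containing all positive root groups.
\item[(R3)] If the polygon at infinity of a two-dimensional $\R$-building is thick, then each automorphism of it which induces isometries between the panel trees extends uniquely to the $\R$-building (\cite[Theorem 2]{T86}, \cite[Theorem 6.17]{Hit}).
\end{itemize}

\begin{lemma}\label{moufang}
Let the valuation be dense, let the residue $R$ be a Moufang $n$-gon, and let $c\in R$. Every strict $R$-move keeping $c$ can be replaced by a chain of strict $R$-moves keeping $c$ whose walls cut panels of $c$.
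\end{lemma}
\proof By Corollary~\ref{spherical}, $R$ lies at infinity of a two-dimensional $\R$-building. The $R$-moves are its changes of apartment along common half-apartments. Let $\Sigma$ be the apartment of $R$ at which the move starts, and $E$ the corresponding plane. Number its root groups cyclically as $U_i$, with $i$ modulo $2n$, so that the roots $1,\dots,n$ contain $c$. Let $\Gamma$ be the group they generate, and $T$ the subgroup fixing all chambers of $\Sigma$.

A root elation fixes a panel of each type pointwise. Every panel is linked to one of these by projections between opposite panels, which are isometries of panel trees. So $\Gamma$ acts on the $\R$-building by (R3). An element $a\in U_i^*=U_i\setminus\{1\}$ acts trivially on two panel trees of different directions, so it fixes the half-plane $D(a)=E\cap aE$ pointwise. Let $M(a)$ be the boundary of $D(a)$. Put $\Theta(a)=\Sigma\cup a\Sigma$, a union of three paths with common ends.

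There are unique $a',a''\in U_{i+n}^*$ such that $\mu(a)=a'aa''$ stabilizes $\Sigma$, and $a\mapsto a''$ is a bijection \cite[(6.1)]{TW}. From $aa''\Sigma=a'^{-1}\Sigma$ we get $a\Theta(a'')=\Theta(a)=\Theta(a'^{-1})$. Hence $M(a')=M(a'')=M(a)$, and $\mu(a)$ acts on $E$ as the reflection in this line. By density, the translations $\mu(a)\mu(b)$, with $b\in U_i^*$, move $M(a)$ to a dense set of parallel lines.

For $x\in E$, let $\Gamma_x$ be generated by those $a\in U_1^*\cup U_n^*$ for which $x$ is interior to $D(a)$. For $a\in U_i^*$ with $1\le i\le n$, let $\rho(a)\in[0,\infty]$ be the least $r$ such that $a\in\Gamma_x$ for all $x\in D(a)$ at distance more than $r$ from $M(a)$. We must show that $\rho=0$. Indeed, the given move leads from $\Sigma$ to some $a\Sigma$, and a factorization $a=b_1\cdots b_l$ into generators of $\Gamma_x$ gives the chain $\Sigma,b_1\Sigma,b_1b_2\Sigma,\dots$. Note that $\rho$ is invariant under conjugation by $T$, and vanishes on $U_1^*$ and $U_n^*$.

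\emph{Step 1: a sequence of root elements} (compare \cite[(6.4)]{TW}). Write $a^b=b^{-1}ab$. For $a_1\in U_1^*$ and $a_n\in U_n^*$, the commutator relations give $a_n^{a_1}=a_2\cdots a_n$ with unique $a_i\in U_i$. Put $a_{n+1}=a_1''$ and $b=a_n^{\mu(a_1)}\in U_2^*$. Since $U_n$ and $U_{n+1}$ commute,
$$a_2\cdots a_n=a_{n+1}ba_{n+1}^{-1}\in bU_3\cdots U_n.$$
So $a_2=b$ and $a_{n+1}^{a_2}=a_3\cdots a_{n+1}$. The passage from $(a_1,a_n)$ to $(a_2,a_{n+1})$ is bijective. Hence any pair $a_j\in U_j^*$, $a_{j+n-1}\in U_{j+n-1}^*$ extends to a sequence $(a_i)_{i\in\mathbb Z}$ with $a_i\in U_i^*$ and
\begin{equation}\label{seq}
a_{i+n}=a_i'',\qquad a_{i+1}=a_{i+n-1}^{\mu(a_i)},\qquad a_na_1=a_1a_2\cdots a_n.
\end{equation}
All lines $M(a_i)$ pass through the point $z=M(a_j)\cap M(a_{j+n-1})$. Moreover,
\begin{equation}\label{theta}
\Theta(a_{i+1})=\mu(a_i)^{-1}a_{i-1}^{-1}\Theta(a_{i-1}).
\end{equation}

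Let $K$ be the open cone of directions towards $c$. If $n=3$ and $x$ is interior to $D(a_2)$, choose $a_4$ such that $x\in z+K$. Then $a_1,a_3\in\Gamma_x$, so $a_2\in\Gamma_x$ and we are done. From now on $n$ is even.

\emph{Step 2: $\rho$ is finite.} The element in (\ref{theta}) acts on $M(a_{i-1})$ as the rotation about $z$ through $2\pi/n$. Compose $n/2$ of these elements and use $a_j\Theta(a_{j+n})=\Theta(a_j)$. This gives an element stabilizing $\Theta(a_j)$ and acting on $M(a_j)$ as the reflection in $z$. Multiply two such elements, for the same $a_j$ and different $z$, and take the sixth power. The result fixes all three paths of $\Theta(a_j)$. So it lies in $T$, centralizes $a_j$, and translates $E$ non-trivially along $M(a_j)$.

By (R2), we have $a_j\in\Gamma_x$ for all $x$ in some translate of $K$. The images of this translate under the powers of our translation cover all points of $D(a_j)$ far enough from $M(a_j)$. Hence $\rho(a_j)<\infty$.

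\emph{Step 3: $\rho$ vanishes.} Choose any two non-trivial root elements with indices of different parity. Let $L_i$ be the set of $a\in U_i^*$ such that $\Theta(a)$ is in the $\Gamma$-orbit of the graph $\Theta$ of one of these two. Each $L_i$ is non-empty, and its elements have a dense set of walls. The graph $\Theta(a)$ has only finitely many automorphisms, and determines $a\in U_i^*$. So $L_i$ is a finite union of $T$-conjugacy classes, and $\rho_i=\max\rho(L_i)$ is finite for $1\le i\le n$.

Suppose that some $\rho_i$ is positive. Let $\beta_i$ be the linear form of norm one which increases into the half-planes of $U_i$. Choose $v\in K$ such that $\max_i\rho_i/\beta_i(v)$ is attained at a single index $j$; then $1<j<n$. Let $t_1<\rho_j/\beta_j(v)$ be the maximum over the other indices. Take $a_j\in L_j$ and $x\in D(a_j)$ at distance $t\beta_j(v)$ from $M(a_j)$, with $t>t_1$. Choose $a_{j+n-1}\in L_{j+n-1}$ such that $z$ is very close to $x-tv$.

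By (\ref{theta}), $a_i\in L_i$ for all $i$. For $1\le i\le n$ with $i\ne j$, the point $x$ lies in $D(a_i)$, at distance close to $t\beta_i(v)>\rho_i$ from $M(a_i)$. So these $a_i$ lie in $\Gamma_x$, and by (\ref{seq}) so does $a_j$. Therefore $\rho_j\le t_1\beta_j(v)$, a contradiction. \qed

\emph{Proof of Main Result~\ref{MR2}(b).} Consider a strict move keeping $c$. We prove (D) by induction on the length $k$ of a shortest gallery $(c=c_0,\dots,c_k)$ in the apartment such that some $t$-panel of $c_k$ lies on the wall of the move. If $k=0$, the wall crosses the walls of all panels of $c$, because $(W,S)$ is 2-spherical. The same holds if $t$ belongs to an irreducible component of rank at most two.

Otherwise, let $R$ be the rank two residue containing $c_{k-1}$ and the $t$-panel of $c_k$. The chamber $\proj_Rc$ is at distance less than $k$ from $c$. So the wall does not cut a panel of this chamber, and $R$ is not a digon. By (R1), $R$ is Moufang. Apply Lemma~\ref{moufang} to $\proj_Rc$. It replaces the move by strict moves which keep $c$ and have smaller $k$. This proves (D), and Proposition~\ref{axioms} completes the proof. \qed

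\section{Proof of the third main result}
In view of Main Result~\ref{MR2}, we must construct valuations which are not integrable. We begin with a necessary condition. For a chamber $e$, let $Z(e)$ be the set of chambers $f$ opposite $e$ with $g(e,f)=0$. In a pointed masure, write $e\equiv e'$ if $e,e'$ have the same sign and the sectors with source $o$ and these directions agree near $o$.

\begin{lemma}\label{germ}
If $e\equiv e'$, then $Z(e)=Z(e')$. Moreover, for each $p$ in the $r$-panel of $e$ there is $p'$ in the $r$-panel of $e'$ with $p\equiv p'$.
\end{lemma}
\proof Let $f\in Z(e)$. Then $o$ lies in the apartment of $e$ and $f$. Choose $x$ in both sectors near $o$, so that $x_e=x_{e'}=-\lambda$ and $x_f=\lambda$ for some $\lambda\in C$. Apply (\ref{max}) in an apartment containing $o$ and $e'$. It gives $\lambda=w\lambda-g(e'',f)$ for a chamber $e''$ at Weyl distance $w$ from $e'$. This forces $w=1$ and $g(e',f)=0$. By symmetry, $Z(e)=Z(e')$.

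By (I2), the germs at $o$ of the sectors towards $p$ and $e$ are equal or $r$-adjacent. Take an apartment containing the first germ and the chamber $e'$. It contains the second germ as well, and by (M1) it contains a suitable $p'$. \qed

\subsection{Twisting a valuation}
Let $h$ be an automorphism of a twin building $\Delta'$ preserving a valuation $(u,g)$. Let $B_\pm\subseteq\Delta'_\pm$ be $h$-invariant sets with the following property.
\begin{itemize}
\item[(T)] Every panel which meets both $B_\pm$ and its complement is fixed pointwise by $h$.
\end{itemize}
Keep the two halves and the function $u$. For $(e,f)\in B_+\times B_-$, replace the codistance and the value of $g$ by those of $(he,f)$, or equivalently of $(e,h^{-1}f)$. Leave all other pairs unchanged.

Let $P\subseteq\Delta'_+$ and $Q\subseteq\Delta'_-$ be panels. If $P\subseteq B_+$ and $Q\subseteq B_-$, the new data on $P\times Q$ are the old data on $hP\times Q$. Otherwise they are unchanged, by (T). The twinning axioms and (U5) involve only one pair of panels at a time, and $g$ has the same set of values as before. So we obtain a twin building with valuation again.

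\subsection{The examples}
Take the split Kac--Moody group of the given type over the field $\mathbb K$ of complex Puiseux series. Let $X$ be its masure \cite{Rou2,H2}, $o$ the origin of the standard apartment, and $(u,g)$ the resulting dense valuation of $\Delta=X_\infty$. Let $A$ be the standard twin apartment, with fundamental chambers $c_0,d_0$. The group $T(\C)$ of complex points of the torus fixes $A$ and $o$, so it preserves the valuation. A panel meeting $A$ on the wall of a root $\beta$ is a projective line over $\mathbb K$ with its usual tree, on which $h\in T(\C)$ acts as multiplication by $\beta(h)^{\pm1}$. If $\beta(h)\ne1$, the point $p=1$ therefore satisfies $u(p,hp)=0$.

In each of the two cases we choose $s\in S$ and a root $\beta$. We write $P,Q$ for the $s$-panels of $c_0,d_0$, and choose opposite panels $P_0\subseteq\Delta_+$ and $Q_0\subseteq\Delta_-$ meeting $A$ on the wall of $\beta$.

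\emph{Case (b): $m_{st}=\infty$ for some $s,t$.} Let $\Delta'=\Delta$ and $\beta=\alpha_t$, and let $P_0,Q_0$ be the $t$-panels of $c_0,d_0$. Let $R\supseteq R_0$ be the residues of $c_0$ of types $S\setminus\{t\}$ and $S\setminus\{s,t\}$. Put $B_+=\proj_R^{-1}(R_0)$, and define $B_-$ in the same way from $d_0$. Choose $h\in T(\C)$ with $\alpha_t(h)\ne1$ and $\alpha_r(h)=1$ for $r\ne t$. It fixes $R$ pointwise.

A panel of $\Delta_+$ as in (T), of type $s'$ say, projects bijectively onto an $s$-panel of $R$. Its Weyl distance $w$ from $R$ satisfies $sw=ws'$ and $\ell(sw)>\ell(w)$. If $w\ne1$, then $w$ begins with $t$, so $sw$ has reduced expressions beginning with $s$ and with $t$. This is impossible, as $m_{st}=\infty$. So the panel lies in $R$. The same argument applies in $\Delta_-$, and (T) holds.

\emph{Case (a): $W$ is infinite.} An infinite Coxeter group has two walls which do not cross. So we can choose $s$ and $\beta$ such that the wall of $\beta$ does not cross that of $\alpha_s$ and lies on its positive side. Let $\Delta'$ be the set of chambers fixed by $T_0=\{t\in T(\C):\alpha_s(t)=\beta(t)=1\}$. It contains $A,P,Q,P_0,Q_0$, and is closed under minimal galleries and projections, so it is a twin building. The valuation restricts to it. Indeed, by Lemma~\ref{zero}, each of its panels contains two chambers $f^*,f'^*$ with $f,f'\in A$ and $u(f^*,f'^*)=0$.

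Put $B_+=\Delta'\cap\proj_P^{-1}(c_0)$ and $B_-=\Delta'\cap\proj_Q^{-1}(d_0)$, with projections taken inside each half. Choose $h\in T(\C)$ with $\alpha_s(h)=1\ne\beta(h)$. A panel of $\Delta'_+$ as in (T) is parallel to $P$. Take a minimal gallery from $c_0$ to it. The gallery of the same type in $A$ ends at the wall of $\alpha_s$, so each wall that it passes crosses that wall. Hence the root of such a wall is not in the span of $\alpha_s$ and $\beta$, because $\ker\alpha_s\cap\ker\beta$ has infinite pointwise stabilizer and contains no spherical face. So the panels passed have only two $T_0$-fixed chambers, and the two galleries coincide. Our panel therefore meets $A$ on the wall of $\alpha_s$, and is fixed pointwise by $h$. The same argument applies in $\Delta'_-$, and (T) holds.

\emph{The contradiction.} In both cases $P_0\subseteq B_+\subseteq\proj_P^{-1}(c_0)$ and $Q_0\subseteq B_-\subseteq\proj_Q^{-1}(d_0)$. Twist the valuation of $\Delta'$. In case (b) the result is still dense, as $u$ is unchanged. Suppose that it comes from a pointed masure $X'$, and write $Z'$ for the twisted version of $Z$.

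Let $\bar c$ be the $s$-neighbour of $c_0$ in $A$. Choose $c_1\in P$ with $0<u(c_0,c_1)<\infty$, and put $A_1=A_{\bar cc_1}$. Let $P_1$ be the panel corresponding to $P_0$ under the isomorphism $A\to A_1$ which fixes the common twin root. It projects to $c_1$ on $P$, so it misses $B_+$. Define $Q_1$ in the same way on the negative side; it misses $B_-$.

Twisting does not affect $A$, which is fixed by $h$, nor $A_1$, which misses $B_+$. Since $u(c_0,c_1)>0$, the corresponding apartments share a neighbourhood of the base point, both in $X$ and in $X'$. So Lemma~\ref{germ} applies to $P_0$ and $P_1$ in both masures. It also applies to $Q_0$ and $Q_1$ in $X$, and shows that $g$ vanishes somewhere on $P_0\times Q_1$. In particular $Q_1$ is opposite $P_0$, so $Q_1\subseteq\Delta'$. By Lemma~\ref{zero}(i), for $p,p'\in P_0$ and $j\in\{0,1\}$,
\begin{equation}\label{sep}
Z(p)\cap Q_j=Z(p')\cap Q_j\quad\text{implies}\quad u(p,p')>0.
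\end{equation}

Take $p\in P_0$ with $u(p,hp)=0$. Lemma~\ref{germ} in $X'$ gives $p_1\in P_1$ with $Z'(p_1)=Z'(p)$. In $X$ it gives $p'\in P_0$ with $Z(p')=Z(p_1)$. As $p_1\notin B_+$, we get $Z'(p)=Z(p')\cap\Delta'$. But $Z'(p)$ agrees with $Z(hp)$ on $Q_0$ and with $Z(p)$ on $Q_1$. By (\ref{sep}), both $u(hp,p')$ and $u(p,p')$ are positive, which contradicts (U3). \qed

\begin{thebibliography}{99}
\bibitem{AB} P.~Abramenko and K.~Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.
\bibitem{AVM} P.~Abramenko and H.~Van Maldeghem, Connectedness of opposite-flag geometries in Moufang polygons, \emph{European J. Combin.} \textbf{20} (1999).
\bibitem{Bey} J.~Beyrer, Cross ratios on boundaries of symmetric spaces and Euclidean buildings, arXiv:1701.09096.
\bibitem{BT} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps local I, \emph{Publ. Math. IH\'ES} \textbf{41} (1972).
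\bibitem{CMR} C.~Ciobotaru, B.~M\"uhlherr and G.~Rousseau, with an appendix by A.~H\'ebert, The cone topology on masures, arXiv:1703.00318.
\bibitem{FZ} S.~Fomin and A.~Zelevinsky, Double Bruhat cells and total positivity, \emph{J. Amer. Math. Soc.} \textbf{12} (1999).
\bibitem{GR} S.~Gaussent and G.~Rousseau, Kac--Moody groups, hovels and Littelmann paths, \emph{Ann. Inst. Fourier} \textbf{58} (2008).
\bibitem{H1} A.~H\'ebert, A new axiomatics for masures II, arXiv:2101.05485.
\bibitem{H2} A.~H\'ebert, Masures associated with split Kac--Moody groups over valued fields, arXiv:2604.15943.
\bibitem{Hit} P.~Hitzelberger (Schwer), Generalized affine buildings, arXiv:0902.1107.
\bibitem{Par} A.~Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries, \emph{Contemp. Math.} \textbf{262} (2000).
\bibitem{Ron} M.~Ronan, Local isometries of twin buildings, \emph{Math. Z.} \textbf{234} (2000).
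\bibitem{Rou} G.~Rousseau, Masures affines, \emph{Pure Appl. Math. Q.} \textbf{7} (2011), arXiv:0810.4241.
\bibitem{Rou2} G.~Rousseau, Groupes de Kac--Moody d\'eploy\'es sur un corps local II. Masures ordonn\'ees, \emph{Bull. Soc. Math. France} \textbf{144} (2016).
\bibitem{SV1} K.~Struyve and H.~Van Maldeghem, Generalized polygons with non-discrete valuation defined by two-dimensional affine $\R$-buildings, arXiv:0909.4962.
\bibitem{SV2} K.~Struyve and H.~Van Maldeghem, Two-dimensional affine $\R$-buildings defined by generalized polygons with non-discrete valuation, arXiv:0909.4967.
\bibitem{T86} J.~Tits, Immeubles de type affine, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. \textbf{1181}, Springer, 1986.
\bibitem{T92} J.~Tits, Twin buildings and groups of Kac--Moody type, in \emph{Groups, Combinatorics and Geometry}, Cambridge Univ. Press, 1992.
\bibitem{TW} J.~Tits and R.~Weiss, \emph{Moufang Polygons}, Springer, 2002.
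\end{thebibliography}
\end{document}
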